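\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\px}{\partial_x}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The KdV approximation in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that long waves of a general scalar Hamiltonian dispersive equation converge to the KdV flow for every initial profile in $H^{-1}(\R)$, the largest Sobolev space on which this flow is defined. No integrability is required of the equation. The Whitham, BBM and Kawahara equations are included.
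\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study real solutions, on the line, of
\begin{equation}\label{model}
\partial_tU+\px\bigl(m(D)U+n(D)f(n(D)U)\bigr)=0,\qquad D=-i\px,
\end{equation}
under two assumptions.
\begin{itemize}
\item[(H1)] The symbols $m,n$ are smooth, real and even, with $m''(0)\ne0$, $n(0)=1$ and $|n^{(j)}(\xi)|\lesssim\la\xi\ra^{-j}$ for all $j\ge0$. The function $f$ is a real polynomial of degree $p$, with $f(0)=f'(0)=0$ and $f''(0)\neq0$.
\item[(H2)] For some $\beta\ge0$ and all large $|\xi|$, the function $\varpi(\xi)=\xi(m(0)-m(\xi))$ satisfies $|\varpi'|\approx|\xi|^\beta$ and $|\varpi^{(j)}|\lesssim|\xi|^{\beta+1-j}$ for all $j\geq0$.
\end{itemize}
The first makes KdV the formal long wave limit. The second keeps the speed of very short waves away from that of long waves. With $n=1$, examples are the Whitham equation, $m=(\tanh\xi/\xi)^{1/2}$, its capillary version with any Bond number other than $1/3$, the intermediate long wave equation, and the Kawahara equation with either sign. The BBM equation for $n(D)U$ is the case $m=n^2=(1+\xi^2)^{-1}$.

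After multiplying $t$ and $U$ by constants, and reflecting $x$ if necessary, we have $m''(0)=-2$ and $f''(0)=-6$. The long wave scaling
\[U(t,x)=\e^2u\bigl(\e^3t,\e(x-m(0)t)\bigr)\]
turns \eqref{model} into
\begin{equation}\label{eq}
\partial_tu=i\omega(D)u+\px\,n\,g(nu).
\end{equation}
Here and below $n$ stands for $n(\e D)$ or for its symbol, and
\[\omega(\xi)=\e^{-3}\varpi(\e\xi),\qquad g(u)=3u^2+\sum_{k=3}^pg_k\e^{2k-4}u^k.\]
Formally, as $\e\to0$, we obtain the Korteweg--de Vries equation
\begin{equation}\label{kdv}
\partial_tq+\px^3q=3\px(q^2).
\end{equation}

Kenig, Ponce and Vega \cite{KPV} solved \eqref{kdv} in $H^s$ for $s>-\frac34$. Below this exponent the flow is not uniformly continuous \cite{CCT}. Liu \cite{Liu} nevertheless obtained a-priori bounds for $s\ge-\frac45$ by a direct analysis of the nonlinear interactions, and conjectured well-posedness down to $s=-1$. Buckmaster and Koch \cite{BK} proved the bound in $H^{-1}$ with the Miura map. Killip and Vi\c san \cite{KV} then proved the conjecture: the flow on Schwartz data extends to a continuous map $\R\times H^{-1}\to H^{-1}$. By Molinet \cite{Mol}, there is no continuous extension for $s<-1$.

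The arguments of \cite{BK,KV} use exact identities, which a perturbation of the equation destroys. Since KdV arises as an approximation to other equations, one wants to know whether its rough solutions still describe them. For smooth profiles the approximation is classical; see \cite{BPS} for BBM, \cite{KLPS} for Whitham, and \cite{Craig,SW} for water waves. At lower regularity we mention \cite{MW} for the Kawahara equation in $H^1$, \cite{HKY} for the Fermi--Pasta--Ulam lattice, and \cite{GW} for the inviscid limit of KdV--Burgers when $s>-\frac34$. All of these stay in the range where \eqref{kdv} can be solved by iteration.

We prove that the approximation holds in the whole range of well-posedness.

\begin{theorem}[KdV approximation]\label{main}
Assume \textup{(H1), (H2)}, and let $u_0\in H^{-1}(\R)$ and $T,\delta>0$. Let $u_0^\e\to u_0$ in $H^{-1}$ be real data with
\begin{equation}\label{long}
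\operatorname{supp}\widehat{u_0^\e}\subset\{|\xi|\le\e^{\delta-1}\}.
\end{equation}
Then, for small $\e$, the solution $u^\e$ of \eqref{eq} with data $u_0^\e$ exists in $C([-T,T];H^\infty)$, and
\[\lim_{\e\to0}\ \sup_{|t|\le T}\|u^\e(t)-q(t)\|_{H^{-1}}=0,\]
where $q$ is the Killip--Vi\c san solution of \eqref{kdv} with data $u_0$.
\end{theorem}

The main step is a bound that is uniform in $\e$.

\begin{theorem}[A-priori bound]\label{apriori}
Assume \textup{(H1), (H2)}, and let $r_0,T,\delta>0$. If $\e$ is small enough, then every solution of \eqref{eq} whose data satisfy \eqref{long} and have $H^{-1}$ norm at most $r_0$ is smooth on $[-T,T]$, and
\[\|u\|_{L^\infty_tH^{-1}}\le C(1+r_0^3)\]
with an absolute constant $C$.
\end{theorem}

\begin{remark}
KdV itself satisfies (H1) and (H2). Hence, by \cite{Mol}, the exponent $-1$ in Theorem \ref{main} cannot be lowered.

Condition \eqref{long} says only that the initial wave is long: $U(0)$ contains no wavelengths below $\e^{-\delta}$, for some $\delta>0$. On the permitted frequencies, $\omega(\xi)-\xi^3$ can be almost as large as $\e^{-3}$. The amplitude of $U$ can be almost $\e^{1/2}$, and the theorem excludes wave breaking for times of order $\e^{-3}$.

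We obtain no rate of convergence, and we make no claim about the well-posedness of \eqref{eq} in $H^{-1}$ for fixed $\e$.
\end{remark}

\begin{remark}\label{scale}
Put $L=\px+2$ and $\|u\|_{H^{-1}}=\|L^{-1}u\|_{L^2}$. For $\lambda\le1$, the scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x)$ replaces $\e$ by $\e/\lambda$ and preserves \eqref{long}. It multiplies the norm by a factor between $\lambda^{3/2}$ and $\lambda^{1/2}$. So we may assume that the data have norm at most $\eta$, a small absolute constant. We may also take $\delta\le\frac1{10}$ and, by the symmetry $(t,x)\to(-t,-x)$, consider only $t\ge0$.
\end{remark}

We use four frequencies, whose ratios do not depend on $\e$:
\[N_0=\e^{\delta-1},\qquad M_1=A_1N_0,\qquad M_2=A_2M_1,\qquad M=4^{102}M_2.\]
Let $P_{>N}$ be the sharp Fourier projection to $|\xi|>N$, and let $P=1-P_{>M}$. The bootstrap assumption, on an interval $[0,T']\subset[0,T]$, is
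\begin{equation}\label{boot}
\|u(t)\|_{H^{-1}}\le8\eta,\qquad\|P_{>M_2}u(t)\|_{H^2}\le\e^{40}.
\end{equation}
Throughout, $\e$ is small, constants may depend on $T,\delta$ and the equation, and $\lessapprox$ allows in addition a power of $\log(1/\e)$.

The proof of Theorem \ref{apriori} has three parts. The first is a substitute for the Miura map. It turns \eqref{eq} into a perturbation of the Gardner equation
\begin{equation}\label{gardner}
\partial_tw+\px^3w=F^0(w),\qquad F^0(w)=\px(6w^2+2w^3),
\end{equation}
posed in $L^2$.

\begin{prop}\label{miura}
There are polynomial maps $\cM(w)=Lw+B(w)$ and $F(w)$, defined in Section \ref{s4}, with the following property. Under \eqref{boot}, the equation $P\cM(w)=Pu$ has a unique small solution $w=Pw$ in $L^2$. It satisfies $\frac12\|w\|_{L^2}\le\|Pu\|_{H^{-1}}\le2\|w\|_{L^2}$ and
\begin{equation}\label{weq}
\partial_tw=i\omega(D)w+PF(w)+R,\qquad\|R\|_{L^1_tL^2_x}\lessapprox\e^\delta.
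\end{equation}
\end{prop}

The second part propagates the energy of $w$ and shows that very little of it passes the frequency $M_1$.

\begin{prop}\label{energy}
There is $A_1=A_1(\delta,p)$ such that, for every $A_2\geq1$ and small $\e$, \eqref{boot} implies
\begin{equation}\label{mid}
\|u(t)\|_{H^{-1}}\le5\eta,\qquad\|P_{>M_1}u(t)\|_{H^2}\le\e^{20}.
\end{equation}
\end{prop}

The third deals with the short waves, for which \eqref{eq} need not resemble KdV at all.

\begin{prop}\label{tail}
There is $A_2$ such that \eqref{mid} implies $\|P_{>M_2}u(t)\|_{H^2}\le\e^{41}$.
\end{prop}

Section \ref{s2} introduces the spaces and symbols, and Section \ref{s3} contains the dispersive estimates. Sections \ref{s4}, \ref{s5} and \ref{s6} prove the three propositions. Section \ref{s7} gives a uniqueness theorem for \eqref{gardner}, which identifies the limit in Section \ref{s8}.

Several of the tools are borrowed. Estimates on frequency dependent time intervals come from \cite{KTz,KT,CHT,Liu}, and normal forms and corrected energies from \cite{Shatah,CKSTT}. The map $\cM$ deforms the one in \cite{Miura,BK}. The weight in Section \ref{s6} is related to the ghost weight of \cite{Alinhac} and to the interaction Morawetz estimates of \cite{PV,IT}.

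The propositions give the a-priori bound as follows.

\begin{proof}[Proof of Theorem \ref{apriori}]
The standard energy method gives a local $H^\infty$ solution. It conserves the $L^2$ norm and continues while its $H^2$ norm is bounded. At $t=0$, \eqref{boot} holds strictly. If it holds on $[0,T']$, then Propositions \ref{energy} and \ref{tail} improve both inequalities. By continuity, the solution exists and satisfies \eqref{boot} on $[0,T]$. Undoing the scaling of Remark \ref{scale} gives the stated bound.
\end{proof}

\section{Function spaces and symbols}\label{s2}

Let $\tau=\e^\delta/M$. For functions $w=Pw$ on $[0,T']$ define
\[\|w\|_X=\|w\|_{L^\infty_tL^2_x}+\sup_{|I|\le\tau}\|(\partial_t-i\omega(D))w\|_{L^1(I;L^2)}.\]
Translations and the projections $P_{>N}$ do not increase this norm.

We identify a translation invariant $j$-linear operator with its symbol $s(\xi_1,\dots,\xi_j)$, and write $\xi=\xi_1+\dots+\xi_j$. When all arguments equal $w$, we write $s(w)$, take $s$ symmetric, and denote the derivative by $s'(w)$.

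\begin{defin}
A symbol is in $\cS$ if $|\partial^\alpha s|\lesssim M^{-|\alpha|}$, for all $\alpha$, on a ball whose radius is a large fixed multiple of $M$. It is in $\cP_d$ if it lies in $M^d\cS$ and vanishes to order $d$ at the origin.
\end{defin}

On functions of frequency $O(M)$, a symbol in $\cS$ acts by
\begin{equation}\label{kernel}
s(w_1,\dots,w_j)(x)=\int K(y)\prod_iw_i(x-y_i)\,dy,\qquad\|K\|_{L^1}\lesssim1.
\end{equation}
By Taylor's formula, an element of $\cP_d$ is a sum of monomials of degree $d$ with coefficients in $\cS$. We have
\[n\in1+\e^2\cP_2,\qquad\omega\in\xi^3+\e^2\cP_5,\qquad(\e M)^2\approx\e^{2\delta}.\]
Define the resonance functions $\Omega_j=\omega(\xi)-\omega(\xi_1)-\dots-\omega(\xi_j)$.

\begin{lemma}\label{divide}
\textup{(a)} $\Omega_2=3\xi\xi_1\xi_2\,\rho$, where $\rho\in1+\e^2\cP_2$ is real and even.

\textup{(b)} Let $j=3$ or $4$, and let $K\in M\cS$ be imaginary, odd and symmetric. Then
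\[K=i\xi S+i\Omega_jH\]
with real even symbols $S\in\cS$ and $H\in M^{-2}\cS$. If $K\in\e^2\cP_3$, then $S\in\e^2\cP_2$ and $H\in\e^2\cS$.
\end{lemma}

\begin{proof}
On the hyperplane $\xi=0$ we have $\sum\xi_i^3=3\pi_j$, where
\[\pi_3=\xi_1\xi_2\xi_3,\qquad\pi_4=-(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3).\]
At a zero of $\pi_j$, changing all signs only permutes the frequencies. An odd symmetric symbol therefore vanishes there. Dividing successively by the three linear factors, we see that it is $\pi_j$ times a smooth symbol, smaller in size by $M^3$.

Applied to $\sum(\omega(\xi_i)-\xi_i^3)$, this gives $\Omega_j\in-3\pi_j(1+\e^2\cP_2)$ on the hyperplane. The case $j=3$ is (a). For (b), put $H=K/(i\Omega_j)$ on the hyperplane and extend it by orthogonal projection. Then $K-i\Omega_jH$ is divisible by $\xi$. If $K\in\e^2\cP_3$, this difference vanishes to third order at the origin, so $S$ vanishes to second order.
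\end{proof}

\section{Linear and multilinear estimates}\label{s3}

Fix an even function $\psi\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$, with $0\le\psi\le1$. Put $w_{\le N}=\psi(D/N)w$ and $w_{>N}=w-w_{\le N}$. Let $w_N$, for dyadic $N\ge1$, be the corresponding inhomogeneous Littlewood--Paley pieces.

For $|\xi|\le M$ we have $\omega'=3\xi^2(1+o(1))$ and $\omega''=6\xi(1+o(1))$. Hence, for $|I|\le\tau$,
\begin{align}
\|w_N\|_{L^4(I;L^\infty)}&\lesssim\min(N^{-1/4},\tau^{1/4}N^{1/2})\|w\|_X,\label{str}\\
\|w_Nv_{N'}\|_{L^2(I\times\R)}&\lesssim N^{-1}\|w\|_X\|v\|_X,\qquad N\ge16N'.\label{bil}
\end{align}
Indeed, for free waves the bound $N^{-1/4}$ follows by $TT^*$ from the decay $(N|t|)^{-1/2}$, and the other bound in \eqref{str} is Bernstein's inequality. Estimate \eqref{bil} follows from Plancherel's theorem, since $|\omega'(\xi_1)-\omega'(\xi_2)|\approx N^2$. Duhamel's formula extends both to $X$. Summing \eqref{str} gives
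\begin{equation}\label{sumstr}
\|w\|_{L^4(I;L^\infty)}\lesssim\tau^{1/12}\|w\|_X.
\end{equation}

\begin{lemma}\label{multi}
Let $\Pi_j$ be a product of $j$ functions from the unit ball of $X$, at most one of which is differentiated once in $x$. Then, for $|I|\le\tau$,
\[\|\Pi_2\|_{L^2(I\times\R)}+\|\Pi_3\|_{L^2(I\times\R)}\lessapprox M^{1/2},\qquad\|\Pi_4\|_{L^1(I;L^2)}\lessapprox1.\]
\end{lemma}

\begin{proof}
Decompose each factor into its $O(\log M)$ dyadic pieces, and let $N$ be the largest frequency. The derivative costs at most $N$.

Suppose some frequency is at most $N/16$. Then \eqref{bil} cancels this cost. For $j=3$ the remaining factor is $O(M^{1/2})$ in $L^\infty$. For $j=4$ the remaining two are bounded in $L^4L^\infty$.

Otherwise all frequencies are comparable. Put one factor in $L^\infty L^2$ and use \eqref{str} for the others. For $j=2,3,4$ this gives $N^{3/4}\tau^{1/4}$, $N^{1/2}$ and $(N\tau)^{1/4}$ respectively.
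\end{proof}

\begin{defin}
A $j$-linear term, $j\ge3$, is \emph{good} if its symbol is in $\e^{2l}\cP_d$ with $l\ge1$ and
\[\max(d,1)+\tfrac12(j-4)_+\le2l.\]
A finite sum of good terms is also called good.
\end{defin}

Use \eqref{kernel}, and remove the extra derivatives and factors by Bernstein's inequality. Then apply Lemma \ref{multi} on $O(\tau^{-1})$ intervals. For good $G$ this gives, on $[0,T']$,
\begin{equation}\label{good}
\|G(w_1,\dots,w_j)\|_{L^1_tL^2_x}\lessapprox\frac{(\e M)^{2l}}{M\tau}\prod_i\|w_i\|_X\lesssim\e^\delta\prod_i\|w_i\|_X.
\end{equation}

\section{Estimating the nonlinearity}\label{s4}

\subsection{A deformed Miura map}
We look for $B=B_2+B_3+B_4$ and $F=F_2+F_3$, where the index is the degree in $w$. The aim is that $\cM=L+B$ should nearly send solutions of $\partial_tw=i\omega(D)w+F(w)$ to solutions of \eqref{eq}. The defect is
\begin{align*}
\cE&=i\omega(D)\cM+\px n\,g(n\cM)-\cM'(w)\bigl(i\omega(D)w+F\bigr)\\
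&=\sum_{j}(i\Omega_jB_j)(w)+\px\sum_{j\ge2}G_j-LF-B'(w)F,
\end{align*}
where $G_j$ is the part of degree $j$ of $n\,g(n\cM(w))$. Set
\[B_2(\xi_1,\xi_2)=\frac{n(\xi)n(\xi_1)n(\xi_2)}{\rho(\xi_1,\xi_2)},\qquad F_2=6\px n(nw)^2,\]
\[F_3=n\bigl[6(nw_x)(nB_2(w))+g_3\e^2(nw_x)^3\bigr].\]
Then $B_2\in1+\e^2\cP_2$. The symbols of $F$ are imaginary and odd, lie in $\cP_1$, and differ from those of $F^0$ by elements of $\e^2\cP_3$.

\begin{lemma}\label{defect}
There are $B_3,B_4\in\e^2\cS$ for which $\cE=\px(\text{good})+\text{good}$.
\end{lemma}

\begin{proof}
\emph{Degree two.} These terms cancel, by Lemma \ref{divide}(a) and the identity
\[\xi_1\xi_2+(i\xi_1+2)(i\xi_2+2)=2(i\xi+2).\]

\emph{Degree three.} We have $G_3=n[6(nLw)(nB_2)+g_3\e^2(nLw)^3]$, so that $G_3-F_3=12w^3+\text{good}$. The cubic part of $\cE$ is thus
\[i\Omega_3B_3+K_3+\px(\text{good}),\qquad K_3=12\px w^3-2F_3-B_2'(w)F_2.\]
The symbol $K_3$ is odd. Its leading part is $(36-12-24)w^2w_x=0$, so $K_3\in\e^2\cP_3$. Apply Lemma \ref{divide}(b) and take $B_3=-H$. What remains is $\px S(w)$, and $S$ is good.

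\emph{Higher degrees.} Each term of $\cM$ is $j$-linear, with a symbol in some $\e^{2l}\cP_d$ such that $d+j-2l\le2$. The coefficient of $u^k$ in $g$ carries $\e^{2k-4}$. Hence each term of $G_j$ has $d+j-2l\le4$. For $j\ge4$ such a term is good when $l\geq1$, and the only one with $l=0$ is $3n(nB_2)^2$. Thus $G_4-3w^4$ is good, and so is $G_j$ for $j\geq5$.

The terms of $(B_3'+B_4')(w)F$ lie in $\e^2\cP_1$ and have degree at most six, so they are good as well. We are left with
\[i\Omega_4B_4+K_4,\qquad K_4=3\px w^4-B_2'(w)F_3.\]
Again $K_4$ is odd and belongs to $\e^2\cP_3$, and we choose $B_4$ by Lemma \ref{divide}(b).
\end{proof}

By \eqref{kernel} and Bernstein's inequality, each $B_j$ maps $(PL^2)^j$ to $L^1$ with norm at most $2$. Moreover,
\begin{equation}\label{Bclose}
\|B(w)-w^2\|_{L^1}\lesssim\e^{2\delta}\qquad\text{if }\|w\|_{L^2}\le1.
\end{equation}
The operator $L^{-1}$ maps $L^1$ to $L^2$, and $P_{>N}L^{-1}$ does so with norm $O(N^{-1/2})$.

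\subsection{Proof of Proposition \ref{miura}}
For small $\eta$, the contraction principle solves
\begin{equation}\label{fixed}
w=PL^{-1}(u-B(w))
\end{equation}
and gives the equivalence of norms. By the implicit function theorem, $w$ is smooth in time. For $N\ge N_0$,
\[\|P_{>N}w\|_{L^2}\lesssim\|P_{>N}u\|_{L^2}+N^{-1/2}\|P_{>N/4}w\|_{L^2}.\]
Iterating this $100$ times, we obtain
\begin{equation}\label{top}
\|P_{>M/16}w(t)\|_{L^2}+\|P_{>4^{100}N_0}w(0)\|_{L^2}\lesssim\e^{40}.
\end{equation}
Therefore $u-\cM(w)$ and $(1-P)F(w)$ are $O(\e^{35})$ in $H^2$. Both $u$ and $\cM(w)$ are $O(M^{3/2})$ in $L^\infty$, and on this range $|g'(u)|\lesssim|u|$.

Define $R$ by the equation in \eqref{weq}, and differentiate $P\cM(w)=Pu$ in time. This yields
\begin{equation}\label{Req}
R=PL^{-1}\bigl(\cE-B'(w)R\bigr)+O_{L^2}(\e^{30}).
\end{equation}
The operator $L^{-1}B'(w)$ has norm $O(\eta)$ on $PL^2$. Thus Lemma \ref{defect} and \eqref{good} give $\|R\|_{L^1L^2}\lessapprox\e^\delta$, as long as $\|w\|_X\le1$. Under the same condition, Lemma \ref{multi} gives
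\[\|F(w)\|_{L^1(I;L^2)}\lessapprox(\tau M)^{1/2}=\e^{\delta/2},\qquad|I|\le\tau.\]
Hence $\|w\|_X\le16\eta+o(1)$. By continuity in the length of the time interval, $\|w\|_X\le1$ holds on all of $[0,T']$. \qed

\medskip
We also need these estimates at high frequency. For $N_0\le N\le M$ let
\[y(N)=\|P_{>N}w\|_X+\|P_{>N}R\|_{L^1L^2}.\]
If an output has frequency above $N$, then some input has frequency above $N/C_1$, where $C_1=24p$. Keeping track of that input in the argument above gives
\begin{align}
\|P_{>N}R\|_{L^1L^2}&\lessapprox\e^\delta y(N/C_1)+\e^{30},\label{yR}\\
y(N)&\lessapprox\|P_{>N}w\|_{L^\infty L^2}+\e^{\delta/2}y(N/C_1)+\e^{30}.\label{yX}
\end{align}
For the term $B'(w)R$ in \eqref{Req} we used $N^{-1/2}\le\e^\delta$.

\section{Energy conservation}\label{s5}

\subsection{Correction terms}
For $H\in M^{-2}\cS$ and $j=3,4$, equation \eqref{weq} gives
\begin{equation}\label{corr}
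(i\Omega_jH)(w)=(i\omega(D)-\partial_t)H(w)+H'(w)(PF+R).
\end{equation}
We claim that
\begin{equation}\label{corrbd}
\|H(w)\|_{L^\infty_tL^1_x}+\|H'(w)(PF+R)\|_{L^1_{t,x}}\lesssim\e^\delta.
\end{equation}
By Bernstein's inequality, the first term and the contribution of $R$ are $O(M^{-1})$. Summing \eqref{sumstr} and Lemma \ref{multi} over the short intervals gives
\[\|w\|_{L^4L^\infty}^2\lesssim\tau^{-1/3},\qquad\|F\|_{L^2_{t,x}}\lessapprox(M/\tau)^{1/2}.\]
The contribution of $F$ is therefore $\lessapprox M^{-3/2}\tau^{-5/6}=M^{-2/3}\e^{-5\delta/6}$. This proves \eqref{corrbd}.

Together with Lemma \ref{divide}(b) and \eqref{good}, it has the following consequence. Let $K\in\e^2\cP_3$ be imaginary and odd, with three or four arguments. Let $\chi(x)$ be bounded, with $\chi'$ Schwartz. Then
\begin{equation}\label{avg}
\sup_{t\le T'}\Bigl|\int_0^t\!\!\int\chi\,K(w)\,dx\,dt'\Bigr|\lessapprox\e^\delta,
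\end{equation}
uniformly over translates of $\chi$. Here $\px$ and $\omega(D)$ are moved onto $\chi$; the latter may be restricted to frequencies $O(M)$, where it is $O(|\xi|^3)$.

\subsection{Proof of Proposition \ref{energy}}
Since $\int wF^0(w)\,dx=0$, we may apply \eqref{avg} with $\chi=1$ to the two homogeneous parts of $w(F-F^0)$. We get
\begin{equation}\label{cons}
\sup_{t\le T'}\bigl|\|w(t)\|_{L^2}^2-\|w(0)\|_{L^2}^2\bigr|\lessapprox\e^\delta.
\end{equation}
This gives the first bound in \eqref{mid}.

Next let $a=1-\psi(\cdot/N)$, with $4^{100}N_0\le N\le M$. Then
\[\frac d{dt}\la a(D)w,w\ra=2\la a(D)w,F\ra+2\la a(D)w,R\ra.\]
The first term is the sum of a cubic and a quartic form, with odd symmetric symbols in $M\cS$. We treat them by Lemma \ref{divide}(b) and \eqref{corr}.

On the hyperplane $\xi=0$ these symbols vanish unless some frequency exceeds $N$, and so do the corresponding $H$. Since the frequencies add up to zero, two of them then exceed $N/8$. Keeping track of these two arguments in the proof of \eqref{corrbd}, we find
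\[\|P_{>2N}w\|_{L^\infty L^2}^2\lesssim\|P_{>N}w(0)\|_{L^2}^2+\e^\delta y(N/C_1)^2+y(N)\|P_{>N}R\|_{L^1L^2}.\]
With \eqref{top}, \eqref{yR} and \eqref{yX}, this becomes
\[y(2N)\le\e^{\delta/3}y(N/C_1)+\e^{29}.\]
After $\lceil90/\delta\rceil$ iterations we have $y(M_1/4)\lesssim\e^{29}$, for a suitable $A_1(\delta,p)$. Since $Pu=P\cM(w)$,
\[\|P_{>M_1}u\|_{H^2}\lesssim M^3\e^{29}+\e^{40},\]
which gives the second bound. \qed

\section{Local energy decay}\label{s6}

\subsection{Long waves}
The following bound will provide compactness.

\begin{lemma}\label{kato}
Under \eqref{boot},
\[\sup_{x_0}\int_0^{T'}\!\!\int_{|x-x_0|\le1}w_x^2\,dx\,dt\lesssim1.\]
\end{lemma}

\begin{proof}
By Lemma \ref{divide}(a),
\[\partial_t(w^2)=i\omega(D)(w^2)+3\px\rho(w_x,w_x)+2w(PF+R).\]
Integrate against $\chi=\tanh(x-x_0)$. The first term, $R$ and $(1-P)F$ contribute $O(1)$, and so does $F-F^0$, by \eqref{avg}. Also
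\[2\int\chi wF^0\,dx=-\int\chi'(8w^3+3w^4)\,dx\le\frac{16}3\int\chi'w^2\,dx.\]
Let $Q=\sup_{x_0}\iint\chi'w_x^2$. Since $\rho-1\in\e^{2\delta}\cS$, \eqref{kernel} gives $3Q\le C+C\e^{2\delta}Q$.
\end{proof}

\subsection{Short waves: proof of Proposition \ref{tail}}
Short waves cross the long ones quickly. We exploit this with a weight built from the mass density of the long waves.

\medskip\noindent\textbf{Step 1: The weight.}
Conservation of mass gives $\|u\|_{L^2}\lesssim M_1$. Put
\[\ell=u_{\le pM_1},\qquad k(x)=M_1\la M_1x\ra^{-2},\qquad\mu=k*\ell^2,\qquad W=M_1^{-2}\int_{-\infty}^x\mu.\]
Then $0\le W\lesssim1$, and
\begin{equation}\label{slow}
\mu\lesssim M_1^3,\qquad|\mu_x|\lesssim M_1\mu,\qquad\mu(x+y)\lesssim\la M_1y\ra^2\mu(x),\qquad k*\mu\lesssim\mu.
\end{equation}
If $s$ is a bounded multiplier that is smooth on the scale $M_1$, then $|s(D)\ell|^2\lesssim\mu$. By \eqref{mid},
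\begin{equation}\label{leq}
(\partial_t-i\omega(D))\ell=\px n\,g(n\ell)+O_{L^2\cap L^\infty}(\e^{10}),\qquad|\px n\,g(n\ell)|\lesssim M_1\mu.
\end{equation}
Each homogeneous part of $2\ell\,(i\omega(D)\ell+\px n\,g(n\ell))$ has integral zero, so its symmetric symbol is divisible by $\xi$. This expression therefore equals $\px J$, with $|J|\lesssim(M_1^2+\|\ell\|_{L^\infty})\mu$. It follows that
\begin{equation}\label{Wt}
|\partial_tW|\lesssim\mu+\e^9.
\end{equation}
We will estimate
\[Y(v)=\|v\|_{L^\infty_tL^2_x}+\|\mu^{1/2}v\|_{L^2_{t,x}},\qquad Y_N=Y(u_N),\qquad\Sigma(N)=\sum_{N'\ge N}Y_{N'}.\]
Let $\kappa_N(x)=N\la Nx\ra^{-10}$. By \eqref{slow}, convolution with $\kappa_N$ is bounded for the norm $Y$ when $N\ge M_1$.

Call $N\ge AM_1$ \emph{regular} if $\e N\notin[A^{-1},A]$. Here $A$ is a large constant. For regular $N$, (H1) and (H2) show that $\omega'$ has constant sign on $|\xi|\approx N$, and that there
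\[|\omega'|\approx\gamma_N,\qquad|\omega^{(j)}|\lesssim\gamma_NN^{1-j},\qquad\gamma_N\gtrsim A^2M_1^2.\]
We have $\gamma_N=N^2$ when $\e N$ is small, and $\gamma_N=\e^{-2}(\e N)^\beta$ when it is large. Steps 3 and 4 concern regular $N$.

\medskip\noindent\textbf{Step 2: Linearization.}
Let $c=1/(100p)$ and $V=g'(nu_{\le cN})$. The frequencies of $V$ and of $g(nu_{\le cN})$ are at most $N/50$. By \eqref{mid},
\begin{equation}\label{V}
|V|+M_1^{-1}|V_x|\lesssim\mu^{1/2}+\e^{10},\qquad|V_x-6n\ell_x|\lesssim\e^2M_1\mu+\e^{10}.
\end{equation}
Let $\mathcal T=\frac12n(V\px+\px V)n$, which is skew-adjoint. Let $\phi$ be smooth and supported in $\frac18\le|\xi|\le8$. Expanding $g$ to first order about $nu_{\le cN}$ gives
\begin{equation}\label{para}
(\partial_t-i\omega(D)-\mathcal T)\phi(D/N)u=\cL_\phi(V_x,u)+O_{L^2}\bigl(\e^{10}\Sigma(cN/2)\bigr).
\end{equation}
Indeed, the Taylor remainder contributes $O(N\|nu_{>cN}\|_{L^\infty}\|u_{>cN}\|_{L^2})$. With $\zeta$ the frequency of $V$ and $\xi$ now that of $u$, the symbol of $\cL_\phi$ is
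\[l_\phi(\zeta,\xi)=n(\xi+\zeta)n(\xi)\,\frac{(\xi+\zeta)\phi((\xi+\zeta)/N)-(\xi+\zeta/2)\phi(\xi/N)}{\zeta}.\]
It is bounded, smooth on the scale $N$, and supported where $|\xi|\approx N$.

\medskip\noindent\textbf{Step 3: A normal form.}
Take $\phi(D/N)u=u_N$. Let $\tilde u=\tilde\phi(D/N)u$, with $\tilde\phi$ as in Step 2 and equal to $1$ on $\frac14\le|\xi|\le4$. Define
\[v=u_N+Z(\ell,\tilde u),\qquad Z(\zeta,\xi)=\frac{6\zeta\,n(\zeta)\,l_\phi(\zeta,\xi)}{\omega(\xi+\zeta)-\omega(\xi)-\omega(\zeta)}.\]
The denominator is $\zeta\bigl(\int_0^1\omega'(\xi+s\zeta)\,ds+O(M_1^2)\bigr)$. So $Z$ has size $\gamma_N^{-1}$, and is smooth on the scale $M_1$ in $\zeta$ and on the scale $N$ in $\xi$. In particular,
\begin{equation}\label{vu}
Y(v-u_N)\lesssim M_1^{-1/2}\sum_{N'\approx N}Y_{N'}.
\end{equation}
By the choice of $Z$, the function $(\partial_t-i\omega(D)-\mathcal T)v$ equals
\begin{multline*}
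\cL_\phi(V_x-6n\ell_x,u)+Z\bigl((\partial_t-i\omega(D))\ell,\tilde u\bigr)+Z\bigl(\ell,\cL_{\tilde\phi}(V_x,u)\bigr)\\
+\bigl[Z(\ell,\mathcal T\tilde u)-\mathcal TZ(\ell,\tilde u)\bigr],
\end{multline*}
up to the errors in \eqref{para}. Let $\mathsf t(\zeta',\xi)$ be the symbol of $\mathcal T$, with $\zeta'$ the frequency of $V$. The bracket is trilinear in $(\ell,V,\tilde u)$, with symbol
\[\bigl(Z(\zeta,\xi+\zeta')-Z(\zeta,\xi)\bigr)\mathsf t(\zeta',\xi)+Z(\zeta,\xi)\bigl(\mathsf t(\zeta',\xi)-\mathsf t(\zeta',\xi+\zeta)\bigr).\]
This is $\zeta's_1+\zeta s_2$, where $s_1,s_2$ have size $\gamma_N^{-1}$, and are smooth on the scale $M_1$ in $\zeta$ and $N$ in $(\zeta',\xi)$. Thus the derivative falls on $V$ or on $\ell$. From \eqref{leq} and \eqref{V} we conclude that
\begin{equation}\label{veq}
(\partial_t-i\omega(D)-\mathcal T)v=r+O_{L^2}\bigl(\e^9\Sigma(cN/2)\bigr),\qquad|r|\lesssim\frac{\mu}{M_1}\sum_{N'\approx N}\kappa_N*|u_{N'}|.
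\end{equation}

\medskip\noindent\textbf{Step 4: A positive commutator.}
Suppose $\omega'>0$ at frequency $N$; otherwise replace $W$ by $-W$. Let $K$ be the kernel of $i\omega(D)$, smoothly localized to $|\xi|\approx N$. Then $|K|\lesssim N\gamma_N\kappa_N$. By \eqref{slow} and Taylor's formula,
\begin{align*}
2\la Wv,i\omega(D)v\ra&=\iint(W(x)-W(y))K(x-y)v(x)v(y)\,dx\,dy\\
&=-\int W_x\,v\,\omega'(D)v\,dx+O\Bigl(\frac{\gamma_NM_1}N\Bigr)\int W_xv^2\,dx.
\end{align*}
Write $\omega'=b^2$ at these frequencies. Moving one factor $b(D)$ past $W_x$ gives an error of the same size. The localized inverse of $b(D)$ has norm $O(\gamma_N^{-1/2})$ on $L^2(W_x\,dx)$. Hence, for large $A$,
\[2\la Wv,i\omega(D)v\ra\le-c'\gamma_N\int W_xv^2\,dx\le-c''A^2\int\mu v^2\,dx.\]
The same kernel formula gives $|\la Wv,\mathcal Tv\ra|\lesssim\|V\|_{L^\infty}\int W_xv^2$. This term and the main term of \eqref{Wt} are absorbed by the negative one.

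We now differentiate $\int v^2$ and $\int Wv^2$ in time. By \eqref{vu} and \eqref{veq},
\begin{equation}\label{rec}
Y_N\le\e^{1/3}\sum_{N'\approx N}Y_{N'}+\e^8\Sigma(cN/2).
\end{equation}
There is no initial term, because of \eqref{long}.

\medskip\noindent\textbf{Step 5: The remaining frequencies.}
When $A^{-1}\le\e N\le A$, the group velocity $\omega'$ may vanish. Here we use the wave action instead. Take $A'\gg A$. Let $\theta\ge0$ be smooth and even, equal to $1$ on $[1/A',A']$, and supported in $1/(2A')\le|\xi|\le2A'$.

Let $u^{\rm e}$ be the sum of the dyadic pieces of $u$ near the two transition regions of $\theta(\e\xi)$. If $A'$ is large, we can iterate \eqref{rec} $24$ times from these pieces and meet only regular frequencies. So $Y(u^{\rm e})\lesssim\e^8\Sigma$, where $\Sigma=\Sigma(c_*/\e)$ for some $c_*>0$.

Expand $g$ as in Step 2, at frequency $1/(2A'\e)$. With $\Theta(\xi)=\theta(\e\xi)\operatorname{sgn}\xi$,
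\[\Bigl|\frac d{dt}\la\theta(\e D)|D|^{-1}u,u\ra\Bigr|\lesssim|\la[\Theta(D),V]nu,nu\ra|+\e^{20}\Sigma^2.\]
Since $\Theta$ is locally constant away from the transition regions, the commutator term involves only $u^{\rm e}$. It is therefore $O(M_1^{3/2}\e^{16}\Sigma^2)$. Consequently
\[Y_N\lesssim M_1^{3/2}\|u_N\|_{L^\infty L^2}\lesssim\e^5\Sigma.\]

\medskip\noindent\textbf{Step 6: Iteration.}
We have shown that $Y_N\le\e^{1/4}\Sigma(N/C_2)$ for all $N\ge AM_1$, with $C_2$ independent of $A_2$. The quantity $\mathcal Y(N)=\sup_{N'\ge N}N'^3Y_{N'}$ is finite, because $u$ is smooth, and
\[\mathcal Y(N)\lesssim\e^{1/4}\mathcal Y(N/C_2),\qquad N\ge AM_1.\]
For $N\le AM_1$, conservation of mass gives $N^3Y_N\lesssim\e^{-6}$. Hence $\mathcal Y(AM_1)\lesssim\e^{-6}$. After $200$ iterations, $\mathcal Y(C_2^{200}AM_1)\lesssim\e^{44}$. The proposition follows with $A_2=4C_2^{200}A$. \qed

\section{Uniqueness for the limit equation}\label{s7}

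Let $\mathcal K$ be the class of real, weakly continuous functions $w:[0,T]\to L^2$ such that
\[\sup_{x_0}\int_0^T\!\!\int_{|x-x_0|\le1}w_x^2\,dx\,dt<\infty.\]
By the Gagliardo--Nirenberg inequality, $w^2$ and $w^3$ are then in $L^2_{t,x}$ on unit intervals, uniformly. Weak solutions of this kind are studied in \cite{KKL} by commuting flows. We prove what we need directly, by an argument modelled on Bennewitz's proof of the Borg--Marchenko theorem \cite{Ben}.

\begin{prop}\label{unique}
A distributional solution $w\in\mathcal K$ of \eqref{gardner} is determined by $w(0)$.
\end{prop}

\begin{proof}
The function $v(t,x)=1+w(t,x+6t)$ solves $v_t+v_{xxx}=2(v^3)_x$. Define the continuous function $h$ by
\[h_x=v,\qquad h_t=2v^3-v_{xx},\qquad h(0,0)=0.\]
Testing $h_t$ against a bump function in $x$ shows that $h(t,x)-h(0,x)$ is bounded on $[0,T]\times\R$.

\medskip\noindent\textbf{Step 1: The Lax system.}
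For $\lambda\in\mathbb C$ let
\[\mathsf U=\lambda\begin{pmatrix}0&e^{-2h}\\e^{2h}&0\end{pmatrix},\]
\[\mathsf V=\begin{pmatrix}-4\lambda^2v&\lambda(2v^2+2v_x-4\lambda^2)e^{-2h}\\\lambda(2v^2-2v_x-4\lambda^2)e^{2h}&4\lambda^2v\end{pmatrix}.\]
Locally $h\in L^2H^2$ and $h_t\in L^2H^{-1}$, so the chain rule applies to $e^{\pm2h}$. Direct computation gives $\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=0$.

The matrix $\mathsf U$ is continuous and $\mathsf V$ is locally in $L^2$. So their mollifications satisfy this identity up to an error tending to zero in $L^1_{\rm loc}$. Choose a line $x=x_0$ on which a subsequence of the mollified $\mathsf V$ converges in $L^1_t$. Solve along this line, then in the $x$ direction, and pass to the limit. After a normalization we obtain a continuous solution of
\[\Phi_x=\mathsf U\Phi,\qquad\Phi_t=\mathsf V\Phi,\qquad\Phi(0,0)=I.\]
Put $\Psi=e^{h\sigma}\Phi$, where $\sigma=\operatorname{diag}(1,-1)$. At each $(t,x)$, the matrix $\Psi$ is entire in $\lambda$, of order at most $3$, and has determinant $1$. Also $\Psi(-\lambda)=\sigma\Psi(\lambda)\sigma$, and $\Psi=e^{h\sigma}$ when $\lambda=0$. Its columns solve
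\begin{equation}\label{dirac}
\psi_1'=v\psi_1+\lambda\psi_2,\qquad\psi_2'=\lambda\psi_1-v\psi_2.
\end{equation}

\medskip\noindent\textbf{Step 2: Decaying solutions.}
Let $|\arg\lambda|\le5\pi/12$, with $|\lambda|$ large. The ratio $z=(\psi_1-\psi_2)/(\psi_1+\psi_2)$ obeys
\[z'+2\lambda z=v(1-z^2).\]
Since $v(t)$ is bounded in $L^2+L^\infty$, contraction gives a solution with $\|z\|_{L^\infty}\lesssim|\lambda|^{-1/2}$. Because $(\log(\psi_1+\psi_2))'=\lambda+vz$, the corresponding solution of \eqref{dirac} tends to zero at $-\infty$. The Wronskian is constant, so it is the only such solution up to a factor.

Choose $c_+\in\mathbb C^2$ so that $\psi=\Psi c_+$ is this solution at $t=0$, with $\psi_1(0,0)=1$. There are points $x_k\to-\infty$ at which the time equation holds and $\int_0^T(v^2+v_x^2)\,dt$ stays bounded. Conjugating the time equation by $e^{h(0,x_k)\sigma}$, we get from Gronwall's inequality
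\[|\psi(t,x_k)|\le C_\lambda|\psi(0,x_k)|\to0.\]
Hence $\psi$ is the decaying solution at every time. In particular,
\begin{equation}\label{weyl}
\frac{\psi_2}{\psi_1}=1+O(|\lambda|^{-1/2}),\qquad\int_y^x\nu=O(1+|x-y|),\qquad\text{where }\nu=\frac{\psi_1'}{\psi_1}-\lambda.
\end{equation}

\medskip\noindent\textbf{Step 3: Growth in time.}
Let $Q=v_x+v^2$. For almost every $t$ we have $\nu'+(2\lambda+\nu)\nu=Q$ and $\nu\in L^2+L^\infty$. So, by \eqref{weyl},
\[|\nu(x)|\lesssim\int_{-\infty}^xe^{-\re\lambda\,(x-y)/2}|Q(y)|\,dy.\]
Thus $\lambda\nu$ is bounded in $L^2_{t,x}$ on compact sets, uniformly in $\lambda$. The first row of the time equation reads
\[\partial_t(\log\psi_1-h)=-4\lambda^3+2\lambda(\nu'+\nu^2)+2Q(\nu-v).\]
Integrate this in $t$, and against a bump function in $x$. With \eqref{weyl} we obtain, at each fixed $(t,x)$,
\[|\psi_1|\approx|e^{\vartheta}|,\qquad\vartheta=\lambda x-4\lambda^3t.\]
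The same argument applies to the solution $\Psi c_-$ that decays at $+\infty$. For it, $|\psi_1|\approx|e^{-\vartheta}|$ and $\psi_2/\psi_1\to-1$. Hence
\[\Psi\cdot(c_+,c_-)=E\,e^{\vartheta\sigma},\]
where $E$ and $E^{-1}$ are bounded for large $\lambda$ in the sector.

\medskip\noindent\textbf{Step 4: Comparison.}
A second solution $\tilde w$ with the same data has the same vectors $c_\pm$. So the entire function $\Psi\tilde\Psi^{-1}=E\tilde E^{-1}$ is bounded in our sector, and by symmetry in the opposite one. The two remaining sectors have opening $\pi/6$, which is less than $\pi/3$.

By the theorems of Phragm\'en--Lindel\"of and Liouville, $\Psi\tilde\Psi^{-1}$ equals its value at $\lambda=0$, which is $e^{(h-\tilde h)\sigma}$. This matrix sends $\tilde\psi$ to $\psi$. Letting $\lambda\to+\infty$ in \eqref{weyl}, we get $h=\tilde h$.
\end{proof}

\section{Finishing the proof}\label{s8}

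We now prove Theorem \ref{main}. By Remark \ref{scale} the data are small, so there is a unique small $w_0\in L^2$ with $Lw_0+w_0^2=u_0$.

We first describe $q$ in this variable. Approximate $w_0$ by Schwartz functions and solve \eqref{gardner}. These global smooth solutions conserve the $L^2$ norm, and obey the bound of Lemma \ref{kato} by the same computation. The map $w\mapsto Lw+w^2$ sends them to solutions of \eqref{kdv}, which converge to $q$ in $C_tH^{-1}$ by \cite{KV}. This map is bi-Lipschitz from a small ball of $L^2$ into $H^{-1}$. Hence
\[q=Lw+w^2,\qquad w\in C([0,T];L^2)\cap\mathcal K,\qquad\|w(t)\|_{L^2}=\|w_0\|_{L^2},\]
and $w$ solves \eqref{gardner} in the sense of distributions.

Next let $w^\e$ be the function that Proposition \ref{miura} associates with $u^\e$. It is defined on $[0,T]$, by the proof of Theorem \ref{apriori}. From \eqref{Bclose} and \eqref{fixed} we have $w^\e(0)\to w_0$ in $L^2$. For every $\chi\in C_c^\infty(\R)$, uniformly in $t\le T$,
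\begin{equation}\label{weak}
\la w^\e(t)-w^\e(0),\chi\ra=\int_0^t\!\!\int\Bigl(\chi'''w^\e-\chi'\bigl(6(w^\e)^2+2(w^\e)^3\bigr)\Bigr)dx\,dt'+o(1).
\end{equation}
Indeed, $P(\omega(D)-D^3)\chi\to0$ in $L^2$, and $R$ and $(1-P)F$ tend to zero in $L^1L^2$. The quadratic part of $F-F^0$ is the derivative of a function that is $O(\e^{2\delta})$ in $L^1$. The cubic part is covered by \eqref{avg}.

By Lemma \ref{kato}, $w^\e_x$ and $(w^\e)^3$ are bounded in $L^2_{t,x}$ on unit intervals, uniformly. So the integrals in \eqref{weak} are equicontinuous in $t$. Any sequence $\e\to0$ therefore has a subsequence along which $w^\e(t)$ converges weakly, uniformly in $t$.

The bound on $w^\e_x$ makes this convergence strong in $L^2_{t,x}$ on compact sets, and the $L^6$ bound makes it strong in $L^3_{t,x}$. The limit lies in $\mathcal K$ and solves \eqref{gardner} with data $w_0$. By Proposition \ref{unique} it is $w$, so the whole family converges.

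Finally, \eqref{cons} gives $\|w^\e(t)\|_{L^2}\to\|w_0\|_{L^2}=\|w(t)\|_{L^2}$, uniformly in $t$. Hence $w^\e\to w$ in $C([0,T];L^2)$. Since $u^\e-\cM(w^\e)\to0$ in $L^\infty_tH^2$, \eqref{Bclose} shows that
\[u^\e\to Lw+w^2=q\qquad\text{in }C([0,T];H^{-1}).\]
This proves Theorem \ref{main}. \qed

\end{document}
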